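\documentclass[a4paper,11pt]{article}
\title{The Cauchy problem for higher spin operators\\ and covariant field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hom}{\operatorname{Hom}}
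\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
\noindent
On flat space, the higher spin Laplace and Dirac operators factorise powers of the Laplace operator. We find the curved counterpart of this property: every natural operator on a Lorentzian manifold whose Riemannian version is elliptic has a finite prolongation which is normally hyperbolic. Such an operator therefore has advanced and retarded fundamental solutions on every globally hyperbolic spacetime, whatever its order and spin. For order $r$ and spin $s$ these gain $\lceil r/2-s\rceil$ derivatives, which is sharp for the higher spin Laplace operator. We then prove smooth local well-posedness for every generally covariant Lagrangian theory of a metric, gauge fields and matter in which no matter field has spin larger than its dimension and the terms of highest dimension are non-degenerate. This covers generic higher-derivative gravity of any order, effective theories with matter, and conformal gravity in all even dimensions.
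\end{abstract}


\section{Introduction}

Our purpose is to solve the Cauchy problem on curved spacetimes for the higher spin Laplace operator, and for a large class of linear and nonlinear covariant equations which share its difficulties.

\medskip\noindent
The higher spin Laplace operator $\mcD_k$ is the second-order conformally invariant operator on trace-free symmetric tensors of rank $k$. De Bie, Eelbode and Roels \cite{DER} developed its function theory on $\mR^m$. They found its fundamental solution, as well as a differential operator $A_{2k}$ with
\begin{equation}\label{flat}
A_{2k}\mcD_k=\Delta^{k+1}.
\end{equation}
Similar factorisations hold for the higher spin Dirac operators \cite{ES}. All these operators exist on curved manifolds (see \cite{EO} for $\mcD_k$). In Lorentzian signature they give field equations of arbitrary spin which put no restriction on the curvature, and the basic question is whether they have causal fundamental solutions. Identity (\ref{flat}) does not survive curvature, and the error terms cannot be ignored. The characteristics are multiple and the symbol has Jordan blocks, so that for $k\geq2$ even a constant potential can make the Cauchy problem ill-posed (proposition \ref{sharp}).

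\medskip\noindent
Equations of this kind have been treated one family at a time. Twisted Dirac operators are covered by the theory of normally hyperbolic operators \cite{Mu}, and B\"ar and Ginoux \cite{BG} state the result for the Rarita-Schwinger operator of spin $\frac32$. For spin $k+\frac12$ in dimension four, Frauendiener and Sparling \cite{FS} solved the Cauchy problem for metrics and data in Gevrey classes of index at most $1+\frac1k$. They left open whether this link between spin and smoothness is necessary. Kami\'nski \cite{Ka} used the ambient metric to prove smooth well-posedness for the GJMS operators and for the Fefferman-Graham obstruction equation, and pointed out that earlier proofs had overlooked the lower order terms. The same difficulty arises in higher-derivative gravity, which is only weakly hyperbolic in any gauge \cite{TAB}. Noakes \cite{No} treated the fourth-order theory. Figueras, Held and Kov\'acs \cite{FHK} proved that any polynomial theory of vacuum gravity becomes well-posed after adding regularising terms whose leading coefficients have a particular ratio. They expected an extension to matter fields.

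\medskip\noindent
We show that one mechanism governs all of these cases. The derivative $\nabla^jR$ of the curvature has dimension $j+2$, and its spin is at most $j+2$ as well. We call an operator a \emph{Levi system} when the spin of each coefficient is bounded by its dimension in this way. Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item For every Levi system $P$ with non-degenerate symbol there is an identity $L\mcJ=KP$, where $\mcJ f$ consists of $f$ and selected components of its derivatives, and $L$ is normally hyperbolic (theorem \ref{factor}). This replaces (\ref{flat}).
\item Such a system has Green operators on every globally hyperbolic spacetime, with an explicit gain of regularity (theorems \ref{green}--\ref{gain}). In particular, a conformally invariant operator has Green operators if and only if its Riemannian version is elliptic (theorem \ref{conformal}). No Gevrey regularity is needed in \cite{FS}.
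\item The Cauchy problem is locally well-posed for every non-degenerate covariant Lagrangian theory whose matter fields have dimension at least equal to their spin (theorem \ref{nonlinear}). This removes the tuning in \cite{FHK}, adds matter of any spin, and extends \cite{Ka} to general conformal gravity.
\end{enumerate}
These are statements about existence, uniqueness and causality. Positivity of the energy is neither assumed nor obtained.

\medskip\noindent
Adding derivatives as new unknowns is a classical device, used in \cite{Ka,FHK,No} with variables chosen by hand. The new point is that representation theory always provides a finite set of variables which closes up. Our filtration is modelled on the regular singularities of Kashiwara and Oshima \cite{KO}, whose relation with Levi conditions is studied in \cite{DT} for analytic coefficients. For (iii) we use Hamilton's form of the Nash-Moser theorem \cite{Ha}, the wave gauge of Choquet-Bruhat \cite{CB}, and a multiplier field of Nakanishi-Lautrup type.

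\medskip\noindent
Section 2 introduces spin and Levi systems, and section 3 constructs the prolongation. The fundamental solutions are obtained in section 4. In section 5 we return to conformally invariant operators and prove sharpness, and section 6 deals with nonlinear field equations. Two technical lemmas needed there are proved in an appendix.


\section{Preliminaries on spin and Levi systems}

Throughout, $(M,g)$ is a connected smooth Lorentzian manifold of dimension $m\geq3$. We put $q(\xi)=\inner{\xi,\xi}$ and $\Box=\nabla^a\nabla_a$. Symbols are obtained by replacing $\nabla_a$ with $\xi_a$, and a second-order operator is \emph{normally hyperbolic} if its symbol is $q\cdot\id$. A module is a finite-dimensional real representation of $\so(1,m-1)$; complex modules are regarded as real ones. We write $\mcP_j$ for the polynomials of degree $j$ in $\xi$ and $\mcH_j$ for the harmonic ones, so that $\mcP_j=\mcH_j\oplus q\mcP_{j-2}$.

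\begin{definition}
Fix a boost in $\so(1,m-1)$ with eigenvalues $1,0,-1$ on $\mR^m$. The spin $s(V)\in\frac12\mN$ of a module $V$ is the largest eigenvalue of this boost on $V$. We denote by $V^{\leq s}$ the sum of all submodules of spin at most $s$, and say that its elements have spin at most $s$.
\end{definition}

\noindent
For the irreducible module with highest weight $(\lambda_1,\lambda_2,\ldots)$ the spin is $\lambda_1$. Thus $\mcH_k$ has spin $k$, vectors and two-forms have spin $1$, and curvature tensors have spin at most $2$. Elements of spin $0$ are invariant. Equivariant maps do not increase spin, $s(V^*)=s(V)$, and spin is subadditive in tensor products. If $Y$ is a non-zero submodule of $\mcH_j\otimes U$, then $\mcH_j$ occurs in $Y\otimes U^*$, whence
\begin{equation}\label{lower}
s(Y)\geq j-s(U).
\end{equation}

\begin{definition}
A Lorentz bundle is a vector bundle $\mV$ over $M$ with a connection and a parallel fibrewise representation $\rho$ of $\so(TM)$.
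\end{definition}

\noindent
Examples are all tensor-spinor bundles, twisted by arbitrary bundles with connection. Radial parallel transport gives local \emph{adapted frames} of $TM$ and $\mV$, in which $g$ and $\rho$ are constant. The subbundles $\mV^{\leq s}$ are parallel, so $\nabla$ raises the spin of a section by at most one. Since $\rho$ is parallel, the curvature of $\mV$ is the sum of $\rho(R_{ab})$ and a two-form whose values commute with $\rho$. It therefore has spin at most $2$.

\begin{definition}
For $r\in\frac12\mZ$, the space $\mcL^r(\mV,\mW)$ consists of the operators $\sum_{j\leq r}C_j\nabla^j$ in which $C_j$ is a smooth section of $\Hom(\otimes^jT^*M\otimes\mV,\mW)$ of spin at most $r-j$.
\end{definition}

\noindent
For a section $c$ of $\mcP_j\otimes\Hom(\mV,\mW)$ we write $\Op(c)=c^{a_1\ldots a_j}\nabla_{a_1}\cdots\nabla_{a_j}$, with symmetric coefficients.

\begin{lemma}\label{calculus}
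One has $\mcL^r\circ\mcL^{r'}\subset\mcL^{r+r'}$, and $\mcL^r$ is stable under formal transposition. Each $P\in\mcL^r$ is uniquely a sum $\sum_j\Op(c_j)$, and $c_j$ has spin at most $r-j$.
\end{lemma}
\begin{proof}
The first two claims follow from the Leibniz rule, since each derivative which falls on a coefficient raises its spin by at most one. By the Ricci identity, the difference between $\nabla^j$ and its symmetrisation is a sum of index permutations of operators $\nabla^{i}\circ\mathcal{R}\circ\nabla^{i'}$, where $i+i'=j-2$ and $\mathcal R$ is the curvature of a Lorentz bundle. These belong to $\mcL^j$ and have order at most $j-2$. The last claim follows by descending induction on the order.
\end{proof}

\noindent
On functions, $\mcL^2$ contains $\Box$ and all first-order operators. More generally, $\mcL^{2N}$ consists of the operators $\sum_i\Box^iQ_i$ with $Q_i$ of order at most $N-i$, by the division argument in the proof of theorem \ref{gain}. This is the classical Levi condition for $\Box^N$, which explains our terminology.

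\begin{definition}
A natural operator of weight at most $r$ is a finite sum of equivariant contractions of terms
\[
\nabla^{i_1}R\otimes\cdots\otimes\nabla^{i_p}R\otimes\nabla^jf,\qquad\text{with weight}\quad j+\sum_\nu(i_\nu+2)\leq r.
\]
The curvature of a twisting bundle may be used in place of any factor $R$.
\end{definition}

\noindent
Since $\nabla^iR$ has spin at most $i+2$, \emph{every natural operator of weight at most $r$ belongs to $\mcL^r$}. For nonlinear equations we also need systems of mixed order.

\begin{definition}
Let $\mV=\bigoplus\mV_\alpha$ and $\mW=\bigoplus\mW_\beta$ be sums of Lorentz bundles, carrying weights $d_\alpha,d'_\beta\in\frac12\mZ$. An operator $P$ from $\mV$ to $\mW$ is a Levi system if $P_{\beta\alpha}\in\mcL^{d'_\beta-d_\alpha}$ for all $\alpha,\beta$. Its symbol $\sigma(P)$ is the matrix of the symbols of order $d'_\beta-d_\alpha$, an entry being zero if this number is not in $\mN$. It is non-degenerate if at each point $\sigma(P)(\xi)$ is invertible for some $\xi$.
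\end{definition}

\noindent
An operator in $\mcL^r$ is a Levi system with weights $0$ and $r$. Composites and transposes of Levi systems are Levi systems. The symbol has spin $0$, so it is equivariant. In the non-degenerate case its determinant is a non-zero homogeneous invariant polynomial, hence equals $\kappa(x)q^N$ with $\kappa$ nowhere zero. By Cramer's rule, $\tilde\sigma=q^N\sigma(P)^{-1}$ is then an equivariant polynomial depending smoothly on $x$, with
\begin{equation}\label{cramer}
\tilde\sigma\,\sigma(P)=q^N\id,\qquad \deg\tilde\sigma_{\alpha\beta}=2N+d_\alpha-d'_\beta.
\end{equation}


\section{Construction of the prolongation}

The construction rests on an algebraic fact. Modulo a power of $q$, a polynomial of high degree arises from polynomials whose degree \emph{and} spin are smaller.

\begin{lemma}\label{algebra}
Let $U$ be a module and $N\in\mN$. There is a $j_0$ such that, for all $j>j_0$ and all $s$,
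\[
(\mcP_j\otimes U)^{\leq s+1}\ \subset\ \sum_a\xi_a\,(\mcP_{j-1}\otimes U)^{\leq s}+q^N(\mcP_{j-2N}\otimes U)^{\leq s+1}.
\]
\end{lemma}
\begin{proof}
We may complexify. Put $Q_j=(\mcP_j/q^N\mcP_{j-2N})\otimes U$, and let $Q_j^+$ be the span of its highest weight vectors. We have $Q_j\cong\bigoplus_{i<N}\mcH_{j-2i}\otimes U$, and the tensor product of an irreducible module with $U$ has at most $\dim U$ irreducible summands. Hence $\dim Q_j^+\leq N\dim U$ for all $j$.

Let $z\in\mcP_1$ be a highest weight vector. Since $q$ is irreducible, multiplication by $z$ is an injective map $Q_{j-1}^+\to Q_j^+$. The dimensions are bounded, so this map is bijective for all $j$ larger than some $j_0$. It adds $(1,0,\ldots,0)$ to the weight. For $j>j_0$ the submodule $\mcP_1\cdot Q_{j-1}^{\leq s}$ therefore contains every highest weight vector of $Q_j^{\leq s+1}$, and so contains $Q_j^{\leq s+1}$.

By complete reducibility, each $c\in(\mcP_j\otimes U)^{\leq s+1}$ can thus be written as $\sum_a\xi_ac^a+q^Nc'$ with $c^a$ of spin at most $s$. Multiplication by $q^N$ is injective and equivariant, so $c'$ has spin at most $s+1$.
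\end{proof}

\noindent
For $h\in\frac12\mZ$ we now introduce a space of scalar-valued operators and a bundle:
\[
\mcF^h(\mV)=\bigoplus_\alpha\mcL^{h-d_\alpha}(\mV_\alpha,\mR),\qquad
\mE_h=\bigoplus_{\alpha,j}\big(S^jT^*M\otimes\mV_\alpha\big)^{\leq h-d_\alpha-j}.
\]
The second sum is finite. Let $\mcJ_hf$ be the section of $\mE_h$ formed by the canonical projections of the symmetrised derivatives $\nabla^jf_\alpha$. By lemma \ref{calculus}, the components of $\mcJ_h$ in a local frame are a basis of $\mcF^h(\mV)$ over the smooth functions. For large $h$ the summands with $j=0$ make up all of $\mV$, and the projection $\pi$ onto them satisfies $\pi\mcJ_h=\id$. Note also that $\mcF^h(\mW)\circ P\subset\mcF^h(\mV)$ for a Levi system $P$.

\begin{proposition}\label{division}
Let $P$ be a non-degenerate Levi system and let $h$ be sufficiently large. On the domain of an adapted frame, with $e_a$ the frame of $TM$, one has
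\[
\mcF^{h+2}(\mV)=\mcF^h(\mV)+\sum_a e_a\circ\mcF^h(\mV)+\mcF^{h+2}(\mW)\circ P.
\]
\end{proposition}
\begin{proof}
The right-hand side is contained in the left, because $e_a\in\mcL^2$. For the converse, take $N$ from (\ref{cramer}) and a $j_0$ which works in lemma \ref{algebra} for all fibres $V_\alpha^*$. Assume that $h\geq d_\alpha+2j_0+s(V_\alpha)$ for all $\alpha$.

An element of $\mcF^{h+2}(\mV)$ is a sum of terms $\Op(c)$, where $c$ takes values in $\mcP_j\otimes V_\alpha^*$ and has spin at most $h+2-w$. Here $w=d_\alpha+j$ is called the weighted order of the term. We argue by induction on $w$. If $j\leq j_0$, then $c$ has spin at most $j+s(V_\alpha)\leq h-w$, so $\Op(c)\in\mcF^h(\mV)$.

If $j>j_0$, lemma \ref{algebra} gives $c=\sum_a\xi_ac^a+q^Nc'$, with $c^a$ of spin at most $h+1-w$ and $c'$ of spin at most $h+2-w$. Since $c^a$ has degree $j-1$, we get $\Op(c^a)\in\mcF^h(\mV)$. The entry $c'\tilde\sigma_{\alpha\beta}$ of the row $c'\tilde\sigma$ has degree $w-d'_\beta$ and spin at most $h+2-w$, so that $\Op(c'\tilde\sigma)\in\mcF^{h+2}(\mW)$. The difference
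\[
\Op(c)-\sum_ae_a\circ\Op(c^a)-\Op(c'\tilde\sigma)\circ P
\]
therefore lies in $\mcF^{h+2}(\mV)$. By (\ref{cramer}) its terms of weighted order $w$ cancel, and the induction hypothesis applies to it.
\end{proof}

\noindent
This leads to the curved version of (\ref{flat}).

\begin{theorem}\label{factor}
Let $P$ be a non-degenerate Levi system from $\mV$ to $\mW$. For every sufficiently large $h$ there are a normally hyperbolic operator $L$ on $\mE_h$ and a differential operator $K$ from $\mW$ to $\mE_h$, with components in $\mcF^{h+2}(\mW)$, such that $\mcJ=\mcJ_h$ satisfies
\[
L\mcJ=KP,\qquad \pi\mcJ=\id .
\]
\end{theorem}
\begin{proof}
Let $\mcJ^\mu$ be the components of $\mcJ$ in an adapted frame. The scalar operator $\Box$ lies in $\mcL^2$, so $\Box\mcJ^\mu\in\mcF^{h+2}(\mV)$. Proposition \ref{division} gives
\[
\Box\mcJ^\mu=\sum_\nu B^\mu_\nu\mcJ^\nu+K^\mu P,
\]
where the $B^\mu_\nu$ have order at most one. Locally we can thus take $L=\Box-B$. Multiplying these local identities on the left by a partition of unity and adding them gives the global one.
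\end{proof}

\begin{remark}\label{dependence}
The decomposition in lemma \ref{algebra} can be made with fixed linear maps, and the induction has a fixed number of steps. In an adapted frame, the coefficients of $\mcJ$, $K$ and $L$ are therefore universal smooth functions of finitely many derivatives of the frame, of the connection forms and of the coefficients of $P$. These functions are defined wherever $P$ is non-degenerate.
\end{remark}


\section{Fundamental solutions}

In this section $M$ is globally hyperbolic, and $J^\pm$ denotes the causal future and past. We recall the standard facts about a normally hyperbolic operator $L$, see \cite{Ba} and \cite[\S23.2]{Ho}. It is bijective on smooth sections with past compact support, and also on distributions with past compact support. Its inverse $G^L_+$ satisfies $\supp G^L_+F\subset J^+(\supp F)$ and maps $H^\nu_{\rm comp}$ continuously to $H^{\nu+1}_{\rm loc}$ for all real $\nu$. Reversing time gives $G^L_-$.

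\begin{theorem}\label{green}
A non-degenerate Levi system $P$ is bijective on smooth sections with past (or future) compact support, and likewise on distributions. The inverses are the Green operators
\[
G_\pm=\pi\,G^L_\pm K,\qquad\text{and}\qquad \supp G_\pm F\subset J^\pm(\supp F).
\]
\end{theorem}
\begin{proof}
We have $\pi G^L_\pm KP=\pi G^L_\pm L\mcJ=\id$, so $G_\pm$ is a left inverse with the stated support property. The transpose $P^t$ is again a non-degenerate Levi system, so theorem \ref{factor} also gives $L_1\mcJ_1=K_1P^t$ and $\pi_1\mcJ_1=\id$. Transposing, we find $PK_1^t=\mcJ_1^tL_1^t$, where $L_1^t$ is normally hyperbolic. Hence
\[
P\,K_1^t\,G_\pm^{L_1^t}\pi_1^t=\mcJ_1^t\pi_1^t=\id,
\]
and $P$ has a right inverse as well.
\end{proof}

\noindent
The Schwartz kernels of $G_\pm$ are the retarded and advanced fundamental solutions of $P$. They also solve the Cauchy problem.

\begin{theorem}\label{cauchy}
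Let $P\in\mcL^r(\mV,\mW)$ be non-degenerate, with $r\geq1$ an integer, and let $\Sigma$ be a smooth spacelike Cauchy hypersurface. For any smooth $F$, and any smooth choice of $f$ and its first $r-1$ normal derivatives on $\Sigma$, the equation $Pf=F$ has exactly one smooth solution on $M$. It depends continuously on the data, and it is supported in $J^+(S)\cup J^-(S)$, where $S$ is the union of their supports and that of $F$.
\end{theorem}
\begin{proof}
The hypersurface is non-characteristic. By Borel's lemma there is an $f_0$ with the given data for which $F-Pf_0$ vanishes to infinite order on $\Sigma$. Write $F-Pf_0=F_++F_-$, with $F_\pm$ smooth and supported in $J^\pm(\Sigma)$. Then $f=f_0+G_+F_++G_-F_-$ is a solution.

For any solution $f$, let $f_\pm$ be its product with the indicator function of $J^\pm(\Sigma)$. The distribution $Pf_\pm$ is supported in $S$, and $f_\pm=G_\pm Pf_\pm$. This gives the support property and uniqueness. Continuity follows from the open mapping theorem.
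\end{proof}

\noindent
Although $K$ has high order, the regularity of $G_\pm$ depends only on the order and the spins.

\begin{theorem}\label{gain}
Let $P\in\mcL^r(\mV,\mW)$ be non-degenerate. For all real $\nu$, the Green operators map $H^\nu_{\rm comp}$ continuously to $H^{\nu+\gamma}_{\rm loc}$, where
\[
\gamma=\Big\lceil\frac{r-s(\mV)-s(\mW)}{2}\Big\rceil .
\]
\end{theorem}
\begin{proof}
Take $h=s(\mV)+2i$, with $i$ a large integer. Then $\mE_h$ contains all of $S^jT^*M\otimes\mV$ for $j\leq i$; let $\pi_i$ be the projection onto these summands. From now on, give $\mE_h$ the \emph{trivial} action of $\so(TM)$. With $h'=h+2-r$ we then have $L\in\mcL^2(\mE_h,\mE_h)$ and $K\in\mcL^{h'}(\mW,\mE_h)$. Put
\[
b=\Big\lfloor\frac{h'+s(\mW)}2\Big\rfloor=i+1-\gamma .
\]
Suppose that an element of $\mcL^{h'}(\mW,\mE_h)$ has order $j>b$. Its leading symbol has spin at most $h'-j<j-s(\mW)$, so by (\ref{lower}) it has no harmonic part and equals $qc$. Here $\Op(c)\in\mcL^{h'-2}$, so subtracting $L\Op(c)$ lowers the order without leaving $\mcL^{h'}$. Repeating this step, we get $K=K_0+LK'$ with $K_0$ of order at most $b$. Thus
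\begin{equation}\label{reduced}
L(\mcJ-K'P)=K_0P .
\end{equation}
It follows that $\mcJ-K'P$ has order at most $b+r-2$. The operator $\pi_i\mcJ$ has order $i\leq b+r-1$, since $\gamma\leq r$. So $\pi_iK'P$ has order at most $b+r-1$. As $\sigma(P)$ is generically invertible, $\pi_iK'$ has order at most $b-1$.

Now let $F\in H^\nu_{\rm comp}$ and $f=G_\pm F$. By (\ref{reduced}),
\[
\pi_i\mcJ f=\pi_iK'F+\pi_iG^L_\pm K_0F\ \in\ H^{\nu-b+1}_{\rm loc}.
\]
The left-hand side controls all derivatives of $f$ up to order $i$. Hence $f\in H^{\nu-b+1+i}_{\rm loc}=H^{\nu+\gamma}_{\rm loc}$, with continuous dependence on $F$.
\end{proof}


\section{Conformally invariant operators}

A conformally invariant natural operator between irreducible bundles is in particular covariant under constant rescalings. All its terms therefore have the same weight, and the following theorem applies to it.

\begin{theorem}\label{conformal}
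For a natural operator $P$ whose terms all have weight $r$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item In Riemannian signature, $P$ is elliptic of order $r$.
\item $P$ has Green operators on Minkowski space.
\item $P$ has Green operators on every globally hyperbolic spacetime on which its bundles are defined.
\end{enumerate}
In that case theorems \ref{green}--\ref{gain} apply to $P$, and to $P+P'$ for every $P'\in\mcL^r$ of order less than $r$.
\end{theorem}
\begin{proof}
The complexified symbol does not depend on the signature, and when it is square its determinant is a multiple of a power of $q$. So (i) is equivalent to non-degeneracy, and implies (iii) by theorem \ref{green}. Clearly (iii) implies (ii).

On Minkowski space $P=\sigma(\partial)$. If $\sigma(\xi)$ is never injective, there is a non-zero polynomial column $p$ with $\sigma p=0$. Then $p(\partial)\varphi$ is a compactly supported solution for each test function $\varphi$, which contradicts $G_+P=\id$. If $\sigma(\xi)$ is never surjective, there is a non-zero polynomial row $p$ with $p\sigma=0$, which contradicts $PG_+=\id$. Hence (ii) implies that $\sigma$ is generically invertible.
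\end{proof}

\noindent
The higher spin Dirac operators are elliptic for every half-integer highest weight $\lambda$, by \cite{ES}. For them $\gamma=\frac12-\lambda_1$. In particular, the equations of \cite{FS} are globally well-posed for all smooth metrics and data, for every spin. For the GJMS operator of order $2N$ one finds $\gamma=N$.

Let us now consider the higher spin Laplace operator. As in \cite{DER}, we view a trace-free symmetric tensor as a harmonic polynomial $f(x,u)$ of degree $k$ in $u\in T_xM$. Up to curvature terms of weight two \cite{EO},
\[
\mcD_k=\Box-\frac{4}{2k+m-2}\,T_k\inner{\partial_u,\nabla},\qquad
T_k=\inner{u,\nabla}-\frac{\inner{u,u}}{2k+m-4}\inner{\partial_u,\nabla}.
\]
On flat space it is shown in \cite[\S4]{DER} that (\ref{flat}) holds with $A_0=1$ and
\begin{equation}\label{recursion}
A_{2k}=\Box^k+\frac{4}{2k+m-6}\,T_kA_{2k-2}\inner{\partial_u,\nabla}.
\end{equation}
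This is an algebraic identity, valid in any signature for $m\neq4$. In these dimensions $\mcD_k$ is thus non-degenerate, and it has Green operators with $\gamma=1-k$ on every globally hyperbolic spacetime. The same is true after minimal coupling to a gauge field and addition of any potential of spin at most $2$. The exponent cannot be improved, and the restriction on the spin cannot be dropped.

\begin{proposition}\label{sharp}
Consider $\mcD_k$ on Minkowski space, with $m\neq4$ and $k\geq1$.
\begin{enumerate}[label=(\roman*)]
\item $G_+$ does not map $H^\nu_{\rm comp}$ continuously to $H^{\nu+\gamma}_{\rm loc}$ for any $\gamma>1-k$.
\item For $k\geq2$ there is a constant $C\in\operatorname{End}(\mcH_k)$ such that the Cauchy problem for $\mcD_k+C$ is not well-posed in $C^\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell\neq0$ be a null vector and put $f_\ell(u)=\inner{u,\ell}^k\in\mcH_k$. Apply the symbol of (\ref{recursion}) to $f_\ell$ and evaluate at $u=\ell$. Induction on $k$ gives
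\begin{equation}\label{inverse}
\big(\sigma(\mcD_k)(\xi)^{-1}f_\ell\big)(\ell)=c_k\frac{\inner{\ell,\xi}^{2k}}{q(\xi)^{k+1}},\qquad c_k=\prod_{j=1}^k\frac{4j}{2j+m-6}\neq0 .
\end{equation}
Fix a real null covector $\xi^0$ with $\inner{\ell,\xi^0}\neq0$.

(i) For a scalar $\varphi$, the value of $G_+(\varphi f_\ell)$ at $u=\ell$ is $c_k\partial_\ell^{2k}(G^\Box_+)^{k+1}\varphi$. Take $\varphi=e^{i\tau\inner{\xi^0,x}}\varphi_0$, with $\varphi_0\geq0$ a non-zero test function. By geometrical optics, to leading order each $G_+^\Box$ integrates the amplitude along null rays and multiplies it by a non-zero constant times $\tau^{-1}$. The result therefore oscillates with frequency $\tau\xi^0$ and has amplitude of exact order $\tau^{k-1}$ as $\tau\to\infty$.

(ii) Put $Cf=f(\ell)f_\ell$. This map has rank one, so by (\ref{inverse}) there is a plane wave solution with complex frequency $\xi$ whenever $q(\xi)^{k+1}=c_k\inner{\ell,\xi}^{2k}\neq0$. Substitute $\xi=\tau\xi^0+\tau^{(k-1)/(k+1)}y\,dt$ and divide by $\tau^{2k}$. As $\tau\to\infty$ the equation tends to
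\[
\big(2y\inner{\xi^0,dt}\big)^{k+1}=c_k\inner{\ell,\xi^0}^{2k},
\]
which has simple non-real roots $y$ because $k+1\geq3$. So there are plane waves with real spatial frequency of size $\tau$ and growth rate of size $\tau^{(k-1)/(k+1)}$. This violates G\aa rding's necessary condition \cite[\S12.3]{Ho}.
\end{proof}


\section{Nonlinear field equations}

We now let the metric be one of the unknowns. The problem is local, so we take $M$ open in $\mR^m$, with coordinates $(t,x')$ and $\Sigma=\{t=0\}$. Let $\mcG$ be a compact Lie group, possibly trivial. A \emph{configuration} $\Phi=(e,A,\phi)$ consists of a frame $e_a$, which defines $g$ by being orthonormal, a $\mcG$-connection $A$ with curvature $F_A$, and matter fields $\phi_\alpha$ with values in representations $V_\alpha$ of $\Spin(1,m-1)\times\mcG$. Tensors are expressed in the frame $e$.

We assign the \emph{dimension} $0$ to $e$, a dimension $d_A\in\{0,1\}$ to $A$, and dimensions $d_\alpha\in\frac12\mN$ to the $\phi_\alpha$, subject only to
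\begin{equation}\label{bound}
d_\alpha\geq s(V_\alpha).
\end{equation}
The quantities $\nabla^jR$, $\nabla^jF_A$ and $\nabla^j\phi_\alpha$ are given the dimensions $j+2$, $j+1+d_A$ and $j+d_\alpha$.

\begin{definition}
A covariant expression of dimension at most $n$ is an equivariant function of these quantities which is smooth in those of dimension zero, and polynomial of total dimension at most $n$ in the others.
\end{definition}

\noindent
Each of the quantities has spin at most its dimension, and those of dimension zero are Lorentz scalars. Hence \emph{a covariant expression of dimension at most $n$ takes values of spin at most $n$}.

We consider variations $v=(\dot g,\dot A,\dot\phi)$, where $\dot g$ is symmetric and the frame varies by $\dot e_a=-\frac12\dot g_a{}^be_b$. The corresponding displaced configuration is written $\Phi+v$. Each component of $v$ is weighted by the dimension of its field.

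\begin{lemma}\label{linearisation}
The linearisation of a covariant expression of dimension at most $n$, at any configuration, is a Levi system with target weight $n$. In the frame $e$, its symbol at a point depends only on the values there of the matter fields of dimension zero.
\end{lemma}
\begin{proof}
Let $*$ denote equivariant contractions with constant coefficients. The standard variation formulas read
\begin{gather*}
\delta R=1*\nabla^2\dot g+R*\dot g,\qquad \delta F_A=1*\nabla\dot A+F_A*\dot g,\\
\delta(\nabla T)=\nabla\delta T+\nabla T*\dot g+T*\nabla\dot g+T*\dot A .
\end{gather*}
By induction and the chain rule, the linearisation is a sum of terms $C\nabla^jv_\alpha$. Here $v_\alpha$ has some weight $d$, and $C$ is a covariant expression of dimension at most $n-d-j$. So $C$ has spin at most $n-d-j$, and only coefficients of dimension zero enter the symbol.
\end{proof}

\noindent
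Fix an integer $n\geq2$ which is larger than all $d_\alpha$, and a \emph{Lagrangian} $\Lambda$, that is, an invariant scalar expression of dimension at most $n$. Let $E(\Phi)$ be its Euler-Lagrange expression. Integration by parts shows that the component of $E$ dual to a field of dimension $d$ is a covariant expression of dimension at most $n-d$. We give it the weight $n-d>0$. The linearisation $E'$ is then a Levi system.

The \emph{gauge transformations} are the diffeomorphisms and the local Lorentz and $\mcG$-transformations. We also allow a \emph{conformal case}, in which the action is invariant under the rescalings $g\mapsto\exp(2\omega)g$, $\phi_\alpha\mapsto\exp(w_\alpha\omega)\phi_\alpha$, and these count as gauge transformations too. Outside that case, $\omega$ and the third components of $\chi$ and $Z$ below are omitted. After a compensating Lorentz rotation, an infinitesimal gauge transformation $\varepsilon=(X,\theta,\omega)$ acts by
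\[
\Gamma\varepsilon=\big(2\nabla_{(a}X_{b)}+2\omega g_{ab},\ \ \iota_XF_A+\nabla\theta,\ \ \nabla_X\phi+\phi*\nabla X-\theta\phi+w\omega\phi\big).
\]
With the weights $(-1,d_A-1,0)$ for $\varepsilon$, this is a Levi system. Noether's identity is $\Gamma^tE=0$. Linearising this identity, and using the gauge covariance of $E$, we get
\begin{equation}\label{complex}
\sigma(\Gamma^t)\sigma(E')=0,\qquad\sigma(E')\sigma(\Gamma)=0 .
\end{equation}
Indeed, all remaining terms contain a factor $E$ or $\nabla E$. These have positive weight, so the terms are of lower order.

\begin{definition}
The Lagrangian is non-degenerate at a point of a configuration if $\ker\sigma(E')(\xi)=\operatorname{im}\sigma(\Gamma)(\xi)$ for some non-null covector $\xi$ at that point.
\end{definition}

\noindent
By lemma \ref{linearisation} this is a condition on the linearisation at flat space, with constant fields of dimension zero. To use it, we introduce the gauge-fixing operator
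\[
\chi v=\big(\nabla^b\dot g_{ab}-\tfrac12\nabla_a\tr\dot g,\ \ \nabla^b\dot A_b,\ \ \Scal'(\dot g)\big),
\]
where $\Scal'$ is the linearised scalar curvature. It is a Levi system with target weights $(1,1+d_A,2)$. One computes
\[
\sigma(\chi\Gamma)(\xi)\,\varepsilon=\big(qX+(2-m)\omega\xi,\ \ q\theta,\ \ 2(1-m)q\omega\big),
\]
so $\chi\Gamma$ is non-degenerate. Next, let $Z$ be a triple of auxiliary matter fields: a vector, a Lie algebra valued scalar and a scalar, of dimensions $n-1$, $n-1-d_A$ and $n-2$. They satisfy (\ref{bound}). Put
\[
\Psi(\Phi,Z)=E(\Phi)+\chi^tZ,\qquad \bP(v,\dot Z)=\big(\Psi'(v,\dot Z),\ \chi v\big).
\]
By lemma \ref{linearisation}, $\bP$ is a Levi system for \emph{every} $(\Phi,Z)$, whether or not it solves any equation.

\begin{lemma}\label{bordered}
At a point where $Z=0$, the Lagrangian is non-degenerate if and only if $\bP$ is. In particular the condition is open, and it holds for all non-null $\xi$ if it holds for one.
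\end{lemma}
\begin{proof}
The symbol of $\bP$ is the square matrix $(v,z)\mapsto(\sigma(E')v+\sigma(\chi^t)z,\ \sigma(\chi)v)$. Let $\Lambda$ be non-degenerate and let $(v,z)$ be in the kernel. Applying $\sigma(\Gamma^t)$ and using (\ref{complex}), we get $\sigma((\chi\Gamma)^t)z=0$, so $z=0$. Then $v=\sigma(\Gamma)\varepsilon$ with $\sigma(\chi\Gamma)\varepsilon=0$, so $v=0$.

Conversely, let $\sigma(\bP)$ be invertible and $\sigma(E')v=0$. Choose $\varepsilon$ with $\sigma(\chi\Gamma)\varepsilon=\sigma(\chi)v$. Then $(v-\sigma(\Gamma)\varepsilon,0)$ is in the kernel of $\sigma(\bP)$, so $v=\sigma(\Gamma)\varepsilon$.
\end{proof}

\noindent
It remains to specify the initial data. For a weighted field $y$ we write $y=O_l$ if each component of weight $d$ satisfies $\partial_t^jy=0$ on $\Sigma$ for all $j$ with $j+d<l$.

\begin{definition}
Initial data are a smooth configuration $\Phi^0$ for which $\Sigma$ is spacelike and $E(\Phi^0)=O_{n+1/2}$. A solution $\Phi$ has these data if $\Phi-\Phi^0=O_{n+1/2}$.
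\end{definition}

\noindent
Thus one prescribes on $\Sigma$ all derivatives of dimension at most $n$, subject to the equations of dimension at most $n$. These conditions are necessary, and they include the constraints. For the Einstein equations the data are a $2$-jet along $\Sigma$ on which the Einstein tensor vanishes. Up to gauge, this is the same as a first and second fundamental form satisfying the usual constraints. We can now state the main result of this section.

\begin{theorem}\label{nonlinear}
Let $\Phi^0$ be initial data, and suppose that $\Lambda$ is non-degenerate at $x_0\in\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item Near $x_0$ there is a smooth solution of $E(\Phi)=0$ with data $\Phi^0$.
\item Any two such solutions are related near $x_0$ by a gauge transformation which agrees with the identity to second order along $\Sigma$.
\item For all initial data $C^\infty$-close to $\Phi^0$, the solutions can be chosen on a fixed neighbourhood of $x_0$ and depending continuously on the data.
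\end{enumerate}
\end{theorem}
\begin{proof}
Take $x_0=0$. We work in $t\geq0$. The side $t\leq0$ is treated in the same way, and the two halves will agree to infinite order on $\Sigma$.

\smallskip\noindent
(i) By lemma \ref{formal} we may assume that $E(\Phi^0)$ vanishes to infinite order on $\Sigma$ near $x_0$. Using a cut-off function, extend $\Phi^0$ from a smaller neighbourhood of $x_0$ to the slab $\Omega=[0,1]\times\mathbb{T}^{m-1}$, keeping it uniformly close to the constant $\Phi^0(x_0)$. For all $(\Phi,Z)$ uniformly close to $(\Phi^0,0)$, the covector $dt$ is then timelike and $\bP$ is non-degenerate on all of $\Omega$.

Let $\mcX$ denote the space of smooth functions on $\Omega$, with values in the appropriate vector space, which vanish to infinite order at $t=0$. Adding elements of $\mcX$ to the coordinate components of the fields, we define near $0\in\mcX$ the map
\[
\mcN(\Phi-\Phi^0,Z)=\Psi(\Phi,Z)-E(\Phi^0)\ \in\ \mcX .
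\]
It is a nonlinear differential operator, hence a smooth tame map. By lemma \ref{tame}, the maps $y\mapsto\bP^{-1}(y,0)$ form a smooth tame family of right inverses for its derivative. The Nash-Moser theorem \cite[Theorem III.1.1.3]{Ha} states that a smooth tame map of tame spaces with this property is locally surjective and has a smooth local right inverse.

Let $\zeta$ be a cut-off function with small support, equal to $1$ near $0$, and put
\[
y_\delta=-\zeta(|x'|)\,\zeta(t/\delta)\,E(\Phi^0).
\]
Since $E(\Phi^0)$ vanishes to infinite order at $t=0$ on the support, $y_\delta\to0$ in $\mcX$ as $\delta\to0$. So $y_\delta$ is in the image of $\mcN$ for small $\delta$. This gives $(\Phi,Z)$ with $E(\Phi)+\chi^tZ=0$ near $x_0$.

Noether's identity now yields $(\chi\Gamma)^tZ=0$ near $x_0$. This is a non-degenerate Levi system, so by theorem \ref{factor} a prolongation of $Z$ solves a homogeneous normally hyperbolic equation. Its Cauchy data vanish. Hence $Z=0$ and $E(\Phi)=0$ near $x_0$.

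\smallskip\noindent
(iii) The modification in lemma \ref{formal} is continuous in the data. Apply the Nash-Moser theorem with $\Phi^0$ as a parameter, that is, to the map $(\Phi^0,y)\mapsto(\Phi^0,\mcN(y))$, whose derivative is triangular. For fixed $\delta$, the function $y_\delta$ is continuous in $\Phi^0$, so the same $\delta$ serves for all nearby data. The domain of dependence on which $Z$ vanishes contains a fixed neighbourhood of $x_0$ in $t\geq0$.

\smallskip\noindent
(ii) By lemma \ref{formal} we may assume that the two solutions $\Phi,\Phi_1$ agree to infinite order on $\Sigma$. We fix the gauge in four steps. The first three use local existence for linear or semilinear wave equations \cite[Ch.~16]{Ta}.
\begin{itemize}
\item In the conformal case, rescale both solutions so that their scalar curvatures vanish. Each conformal factor solves the conformal wave equation with Cauchy data $(1,0)$.
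\item Solve the wave map equation from $(M,g_1)$ to $(M,g)$ with the Cauchy data of the identity, and push $\Phi_1$ forward. The identity is then a wave map.
\item Solve for a $\mcG$-transformation, with trivial Cauchy data, which makes $\nabla^b(A_1-A)_b=0$.
\item Apply the Lorentz rotation given by the polar decomposition, so that $\Phi_1=\Phi+v$.
\end{itemize}
The wave equations determine the Taylor series of their solutions along $\Sigma$, so $v$ still vanishes to infinite order there. Extend $v$ by zero to $t<0$.

The field equations and the gauge conditions hold both at $v$ and at $0$. Their linearisations at $0$ are $E'$ and $\chi$. With $\bP$ taken at $(\Phi,0)$, Taylor's formula gives $\bP(v,0)=Q(v)$. Here $Q$ is a smooth function of $x$ and of finitely many derivatives of $v$, and it vanishes to second order in the latter. By theorem \ref{factor},
\[
L\mcJ(v,0)=KQ(v).
\]
Consider the truncated cones $D_\tau=\{-\delta\leq t\leq\tau,\ |x'|\leq\kappa(2\delta-t)\}$ for $0\leq\tau\leq\delta$. We take $\kappa$ so large that the lateral boundary is spacelike, and then $\delta$ small. The energy estimate for $L$, the Sobolev inequality and interpolation give, for some $\nu$,
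\[
\|v\|_{L^2(D_\tau)}\leq C\|KQ(v)\|_{L^2(D_\tau)}\leq C\|v\|^2_{H^\nu(D_\tau)}\leq C\|v\|_{L^2(D_\tau)}\|v\|_{H^{2\nu}(D_\tau)} .
\]
The constants do not depend on $\tau$, because the $D_\tau$ are uniformly diffeomorphic to $D_0$. The last factor tends to $0$ with $\tau$. Hence $v=0$ on $D_\tau$ for some $\tau>0$.
\end{proof}

\begin{remark}
Part (ii) holds across every spacelike hypersurface, which is the local form of causal propagation. It also allows local solutions to be glued. Put each one in the gauge defined by normal geodesics and parallel transport along them, after the scalar-flat rescaling in the conformal case. By (ii), these normal forms agree near $\Sigma$ on overlaps.
\end{remark}

\noindent
The Einstein equations coupled to Yang-Mills, scalar and Dirac fields are the case $n=2$, $d_A=0$, $d_\alpha=s(V_\alpha)$. We end with three families of higher order.

\begin{corollary}\label{gravity}
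Let $j\geq0$ and
\[
\Lambda=a\,R_{bc}\Box^jR^{bc}-a'\Scal\,\Box^j\Scal+\Lambda',
\]
where $\Lambda'$ is any combination of curvature invariants of dimension less than $2j+4$, or of dimension $2j+4$ and at least cubic in the curvature. If $a\neq0$ and $ma\neq4(m-1)a'$, the Cauchy problem is well-posed in the sense of theorem \ref{nonlinear}.
\end{corollary}
\begin{proof}
Take $n=2j+4$. The term $\Lambda'$ does not contribute to the symbol. For non-null $\xi$, write $\dot g=\xi_{(b}X_{c)}+\dot g^{TT}+\varphi g$, with $\dot g^{TT}$ transverse and trace-free. The symbol of the linearised Ricci tensor is $-\frac12\big(q\dot g^{TT}+((m-2)\xi\otimes\xi+qg)\varphi\big)$. So the quadratic form of $\sigma(E')$ is a non-zero multiple of
\[
q^{j+2}\Big(a\inner{\dot g^{TT},\dot g^{TT}}+(m-1)\big(ma-4(m-1)a'\big)\varphi^2\Big).
\]
Its null space consists exactly of the gauge directions.
\end{proof}

\noindent
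By the Bianchi identities, every polynomial Lagrangian built from metric contractions of the curvature and its derivatives has this form for some $j$, up to a divergence. So the generic truncation of the gravitational effective action is well-posed as it stands. The theorem of \cite{FHK} requires $a=2a'$.

\begin{corollary}
Let $\Lambda'$ be any polynomial Lagrangian for a metric, a gauge field, and finitely many tensors and Dirac spinor valued tensors $\phi_\alpha$, of arbitrary spins $s_\alpha$. For all large $j$, the Cauchy problem becomes well-posed after adding the two quadratic terms of corollary \ref{gravity} and the terms
\[
\inner{F_A,\Box^{j+1}F_A},\qquad \inner{\phi_\alpha,D^{2j+4-2s_\alpha}\phi_\alpha}.
\]
Here $D^{2i}$ means $\Box^i$, and $D^{2i+1}$ means $\Box^i$ times the twisted Dirac operator, normalised to be formally self-adjoint.
\end{corollary}
\begin{proof}
Take $d_A=0$, $d_\alpha=s_\alpha$, and $n=2j+4$ larger than every $2s_\alpha$ and than the dimension of $\Lambda'$. The symbol is then block diagonal. For non-null $\xi$ the matter blocks are invertible, the gauge field block is a multiple of $q^{j+1}(q\dot A-\xi\inner{\xi,\dot A})$, and the metric block was treated above.
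\end{proof}

\begin{corollary}
Let $m\geq4$ be even. The Cauchy problem is well-posed, modulo diffeomorphisms and rescalings, for the sum of Branson's $Q$-curvature and any pointwise conformal invariants of weight $-m$ which are at least cubic in the curvature. For $m\geq6$ it remains so after adding $\inner{f,\mcD_kf}$ with $k\leq\frac m2-1$.
\end{corollary}
\begin{proof}
Take $n=m$ and give $f$ the dimension $\frac m2-1\geq k$. The variation of the total $Q$-curvature is a non-zero multiple of the obstruction tensor \cite{GH}, whose linearisation has a symbol proportional to $q^{m/2}\dot g^{TT}$. The kernel consists of the gauge directions, which now include $\varphi g$. The block belonging to $f$ is a non-zero multiple of $\sigma(\mcD_k)$, and there are no mixed terms.
\end{proof}


\appendix
\section{Formal solutions and tame estimates}

Here we prove the two lemmas used in theorem \ref{nonlinear}, keeping its notation and hypotheses.

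\begin{lemma}\label{formal}
Near $x_0$, initial data $\Phi^0$ can be changed by $O_{n+1/2}$ so that $E(\Phi^0)$ vanishes to infinite order on $\Sigma$, and this can be done continuously in $\Phi^0$. Two solutions with the same data agree to infinite order on $\Sigma$ after a gauge transformation which is the identity to second order along $\Sigma$.
\end{lemma}
\begin{proof}
Let $l\in\frac12\mZ$ with $l>n$. For $y=O_l$, let $[y]_l$ consist of the functions $\partial_t^{l-d}y|_\Sigma$ for the components of weight $d$ with $l-d\in\mZ$, and of zeros for the other components. All weights which occur are at most $n+1$, so no negative derivatives appear. Evaluating symbols at $dt$, a Levi system $P$ satisfies $Py=O_l$ and $[Py]_l=\sigma(P)[y]_l$.

In coordinates, a component of $E$ of weight $d'\leq n$ is a smooth function of the derivatives of dimension at most $d'$ of the fields. If $v=O_l$, each of these changes by $O(t^{l-d'})$, and $l-d'>0$. Quadratic terms are therefore of higher order, and
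\begin{equation}\label{step}
E(\Phi+v)-E(\Phi)=O_l,\qquad[E(\Phi+v)-E(\Phi)]_l=\sigma(E')[v]_l .
\end{equation}

Suppose that $E(\Phi)=O_l$. Noether's identity gives $\sigma(\Gamma^t)[E]_l=0$. Solve $\sigma(\bP)(c,z)=(-[E]_l,0)$. Applying $\sigma(\Gamma^t)$ shows that $z=0$. Symbols do not mix integer and half-integer weights, so $c=[v]_l$ for some $v=O_l$. By (\ref{step}), $E(\Phi+v)=O_{l+1/2}$. Iteration gives a formal power series in $t$, whose coefficients are defined on a fixed neighbourhood of $x_0$ in $\Sigma$ and depend continuously on $\Phi^0$. We sum it by Borel's lemma. This can be done continuously, because a continuous linear surjection of Fr\'echet spaces has a continuous right inverse \cite{Mi}.

Now suppose that two solutions differ by $O_l$. After a Lorentz rotation of the form $1+O(t^{\lceil l\rceil})$ they are $\Phi$ and $\Phi+v$, with $v=O_l$. By (\ref{step}) and non-degeneracy, $[v]_l=\sigma(\Gamma)c$, where $c=\sigma(\chi\Gamma)^{-1}\sigma(\chi)[v]_l$. Choose $\varepsilon=O_l$ with $[\varepsilon]_l=-c$. The gauge transformation generated by $\varepsilon$ changes $\Phi+v$ by $\Gamma\varepsilon+O_{l+1/2}$, so the two solutions now differ by $O_{l+1/2}$. The transformations used at this step are the identity to order $l>2$. Their composites thus converge as formal power series, and Borel's lemma finishes the proof.
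\end{proof}

\begin{lemma}\label{tame}
The space $\mcX$ is tame. For $(\Phi-\Phi^0,Z)$ near $0\in\mcX$ the operator $\bP$ is bijective on $\mcX$, and the inverses form a smooth tame family.
\end{lemma}
\begin{proof}
The smooth functions on $\Omega$, and those vanishing to infinite order on its whole boundary, form tame spaces \cite[\S II.1.3]{Ha}. A partition of unity in $t$ exhibits $\mcX$ as a tame direct summand of their product.

A normally hyperbolic operator $L$ on $\Omega$ for which $dt$ is timelike is bijective on $\mcX$. The proof of theorem \ref{green} therefore shows that $\bP$ is bijective, with $\bP^{-1}=\pi L^{-1}K$. By remark \ref{dependence}, the coefficients of $K$ and $L$ are nonlinear differential operators applied to $(\Phi,Z)$, so they are smooth tame functions of it. It remains to consider $L^{-1}$ as a function of the coefficients of $L$, whose $C^\nu$-norm we denote by $|L|_\nu$.

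For a multi-index with $|\beta|\leq\nu$, interpolation gives
\[
\|[L,\partial^\beta]f\|_{L^2}\leq C_\nu\big(|L|_1\|f\|_{H^{\nu+1}}+|L|_\nu\|f\|_{H^2}\big).
\]
This holds uniformly on the slabs $t\leq\tau$, if $f\in\mcX$ is extended by zero to $t<0$. Apply the energy estimate to the functions $\partial^\beta f$ and use Gronwall's inequality, first for $\nu=1$ and then in general. The result is
\[
\|L^{-1}y\|_{H^{\nu+1}}\leq C_\nu\big(\|y\|_{H^\nu}+|L|_\nu\|y\|_{H^1}\big),\qquad\nu\geq1,
\]
uniformly on a $C^1$-neighbourhood of a given $L$. So the family $L^{-1}$ is tame, and it is continuous because $L^{-1}-\tilde L^{-1}=L^{-1}(\tilde L-L)\tilde L^{-1}$. A continuous tame family of inverses of a smooth tame family of linear maps is smooth and tame \cite[Theorem II.3.1.1]{Ha}.
\end{proof}


\end{document}
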